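\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\argsinh}{argsinh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}

\title{Short proofs of existence and classification for bound-states of the nonlinear Schr\"odinger equation on single-knot metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two principal results of Agostinho, Correia and Tavares on the nonlinear Schr\"odinger equation over single-knot metric graphs: the existence of action ground-states, and the classification of positive monotone bound-states on regular graphs. Both come out stronger. Ground-states exist on every single-knot graph, with no condition on the lengths, as those authors conjectured. Uniqueness holds for incidence index up to $3$ instead of $2$. The main tools are two concavity properties of the nonlinearity and a count of zeros by Descartes' rule.
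\end{abstract}

\section{Introduction}

\subsection{Motivation and setting of the problem}

Fix $p>2$. A \emph{bound-state} on a metric graph $\G$ is a nonzero critical point in $H^1(\G;\R)$ of the action
\[
S(u)=\frac12\int_\G (|u'|^2+u^2)\,dx-\frac1p\int_\G|u|^p\,dx .
\]
Equivalently, it solves $-u''+u=|u|^{p-2}u$ on each edge and satisfies the Kirchhoff condition: at each vertex, the derivatives taken into the incident edges sum to zero. An \emph{action ground-state} is a bound-state whose action is least among all bound-states. On a noncompact graph it need not be obtainable by minimizing on the Nehari manifold \cite{DDGS}.

Agostinho, Correia and Tavares \cite{ACT} studied this problem on \emph{single-knot graphs}, formed by attaching $H\ge1$ half-lines, $P\ge0$ pendants and $L\ge0$ loops to one vertex $\mathbf 0$. Such a graph is \emph{regular of length $\ell$} if its pendants have length $\ell$ and its loops have length $2\ell$. They proved that ground-states exist on generic and on regular single-knot graphs, and classified the positive monotone bound-states of the regular ones. Their method, which goes back to work on flower graphs \cite{KMPX} and on the $\mathcal T$-graph \cite{ACT0}, reduces the classification to the monotonicity of a length function. We keep this reduction and replace the analysis that follows it. The results of \cite{ACT} for small and large $\ell$ are not revisited.

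\subsection{Description of the main results}

We place a dummy vertex at the midpoint of every loop. There are then $P+2L$ compact edges $\kappa\simeq[0,\ell_\kappa]$, and every edge is parametrized starting from $\mathbf 0$. The \emph{core} $\K$ is the union of the compact edges, and $u_e$ is the restriction of $u$ to the edge $e$.

\begin{theorem}\label{thm:ex}
Every single-knot metric graph has an action ground-state.
\end{theorem}

This contains \cite[Theorems 1.2 and 1.5]{ACT}. The second of these concerns regular graphs. The first assumes that a bound-state exists and that $\sum_\kappa\tanh\ell_\kappa\notin\{H,H-2,\dots\}$; the latter assumption is conjectured there to be unnecessary.

Now let $\G$ be regular, with $P+L\ge1$. We consider the problem
\begin{equation}\label{eq:bs}
u \text{ is a positive bound-state, and $u_\kappa$ is the same function on all compact edges.}
\end{equation}
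A solution is \emph{core-increasing}, \emph{core-decreasing} or \emph{core-monotone} if $u_\kappa$ has the corresponding property. Let $\varphi$ be the positive even solution in $H^1(\R)$, the soliton. As recalled in Section \ref{sec:class}, there is $y>0$ such that $u$ equals $\varphi(\cdot+y)$ on $H^+$ half-lines and $\varphi(\cdot-y)$ on the other $H^-$. The \emph{incidence index} of $u$ is
\[
\theta=\frac{H^+-H^-}{P+2L}.
\]

\begin{theorem}\label{thm:class}
Let $\G$ be regular of length $\ell$, and fix $H^+,H^-\geq0$ with $H^++H^-=H$. Put $\ell_1^*=\pi/\sqrt{p-2}$ and, for $|\theta|<1$, $\ell_2^*=\artanh|\theta|$. Up to permutations of the half-lines, the solutions of \eqref{eq:bs} with index $\theta$ are as follows.
\begin{enumerate}
\item If $\theta=0$, exactly one solution is constant on $\K$. For $\ell\le\ell_1^*$ no other solution is core-monotone. For $\ell>\ell_1^*$ exactly two others are, one core-increasing and one core-decreasing.
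\item If $0<\theta<1$, exactly one solution is core-monotone, and it is core-increasing.
\item If $-1<\theta<0$, no solution is core-monotone for $\ell\le\ell_2^*$. For $\ell>\ell_2^*$ exactly one is, and it is core-decreasing.
\item If $\theta=1$, there is exactly one solution, and it is core-increasing.
\item If $\theta\le-1$, there is no solution.
\item If $\theta>1$, solutions exist for every $\ell$, and all are core-increasing. Moreover:
\begin{enumerate}
\item for $\theta\le3$ the solution is unique;
\item there is $\theta^*\ge3$, depending only on $p$, such that for $\theta>\theta^*$ there are at least three solutions for all $\ell$ in some interval $[\ell_1(\theta),\ell_2(\theta)]$ with $0<\ell_1(\theta)<\ell_2(\theta)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.9]{ACT}, with the range $\theta\le2$ in 6(a) enlarged and two slips in item 3 corrected. The threshold is printed there as $\argsinh(\theta/\sqrt{1-\theta^2})$, which equals $\ell_2^*$ once $\theta$ is replaced by $|\theta|$. Also, existence is asserted there for $\ell=\ell_2^*$. This cannot hold, because $\ell_2^*$ is the unattained infimum of the length function (Proposition \ref{prop:length}).
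\end{remark}

In \cite{ACT}, increasing and decreasing solutions are treated separately, by differentiating singular integrals. Several sign conditions, as well as the cases $\theta=0$ and $\theta=2$, are imported from \cite{ACT0}, and the range $1<\theta\le2$ needs a Taylor expansion whose order grows with $p$. Our argument has three ingredients, none of which distinguishes between values of $p$.
\begin{itemize}
\item For $|\theta|<1$, the arcs of index $\theta$ and $-\theta$ together form half of a periodic orbit. One of them avoids the value $u=1$, and a hyperbolic substitution makes the monotonicity of its length evident. The other is handled by subtraction from the half-period.
\item The monotonicity of the half-period follows from Chicone's criterion \cite{Chicone}, which we verify by counting the zeros of a sum of six powers.
\item For $\theta>1$, a rescaling and one chord inequality for a concave function suffice.
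\end{itemize}
The same hyperbolic substitution shows that only finitely many bound-states are small on the core. This replaces both the blow-up argument of \cite{ACT} and its separate argument for regular graphs.

\begin{remark}
The monotonicity of the period is due to Miyamoto and Yagasaki \cite{MY} for integer exponents and to Yagasaki \cite{Y} in general. Benguria, Depassier and Loss \cite{BDL} simplified the verification of Chicone's criterion to three lemmas based on maximum principles; see also \cite{DGM,ACT0}. We reprove the result in full. The sign of $f'^2-2ff''$, which underlies Lemma \ref{lem:angle}, also enters the computations of \cite{ACT}. The changes of variables in Subsection \ref{sec:outer} are standard for time maps.
\end{remark}

\subsection{Applications}

On the broom graph with one pendant and three half-lines, the possible indices are $\pm1$ and $\pm3$. By Theorem \ref{thm:class}, it has exactly four positive bound-states for all $p>2$ and $\ell>0$: one of index $3$, and three of index $1$ that differ by a permutation of the half-lines. On the tadpole graph, \eqref{eq:bs} has a core-decreasing solution if and only if $\ell>\artanh(1/2)$.

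\subsection{Structure of the paper}

Section \ref{sec:class} proves Theorem \ref{thm:class} and Section \ref{sec:ex} proves Theorem \ref{thm:ex}. No result of \cite{ACT,ACT0} is used.

\section{Characterization of positive symmetric bound-states}\label{sec:class}

Set
\[
f(t)=\frac{t^2}{2}-\frac{|t|^p}{p},\qquad a=\varphi(0)=\Big(\frac p2\Big)^{\frac1{p-2}},\qquad v(t)=\sqrt{2f(t)}\quad(0\le t\le a).
\]
The function $f$ increases on $[0,1]$, decreases on $[1,\infty)$, and vanishes at $0$ and $a$. The equation reads $u''=f'(u)$, so
\[
C=f(u)-\tfrac12u'^2
\]
is constant on each edge. On a half-line $h$ we have $C=0$. Hence a bound-state with $u(\mathbf 0)=0$ vanishes on $h$. If $z=u(\mathbf 0)>0$, then $z=\varphi(y)\le a$ for some $y\ge0$, and
\begin{equation}\label{eq:half}
u_h=\varphi(\cdot\pm y),\qquad u_h'(0)=\mp v(z).
\end{equation}

For $\theta\in\R$ and $z\in(0,a)$, let $u_{\theta,z}$ solve
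\[
u''=f'(u),\qquad u(0)=z,\qquad u'(0)=\theta v(z).
\]
For this solution $C=(1-\theta^2)f(z)$.

\begin{lemma}\label{lem:red}
Up to permutations of the half-lines, the solutions of \eqref{eq:bs} with index $\theta$ correspond bijectively to the $z\in(0,a)$ for which $u_{\theta,z}>0$ on $[0,\ell]$ and $u_{\theta,z}'(\ell)=0$.
\end{lemma}

\begin{proof}
For a function that is the same on all compact edges, the Kirchhoff conditions away from $\mathbf 0$ say that $u_\kappa'(\ell)=0$. By \eqref{eq:half}, the condition at $\mathbf 0$ says that $(P+2L)u_\kappa'(0)=(H^+-H^-)v(z)$. The value $z=a$ is excluded, since it gives $u_\kappa=\varphi$ and $\varphi'(\ell)\ne0$.
\end{proof}

\subsection{Preliminaries: the phase plane and the length function}

Write $u=u_{\theta,z}$. It is constant only for $(\theta,z)=(0,1)$, a case we now set aside. The phase plane gives three alternatives.
\begin{itemize}
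\item If $\theta\le-1$, then $u'(0)<0$, and $u'^2\ge2f(u)>0$ as long as $0<u\le z$. Thus $u'$ does not vanish while $u>0$.
\item If $|\theta|<1$, then $0<C<f(1)$. The solution is periodic and oscillates between the two positive roots of $f=C$, which lie on either side of $1$. We write $T(C)$ for half of its period.
\item If $\theta\ge1$, then $u$ increases up to the root $w\ge a$ of $f=C$. Afterwards it decreases, and $u'$ has no further zero while $u>0$, since $f>f(w)$ on $(0,w)$.
\end{itemize}
For $\theta>-1$, the \emph{length function} $\Lambda_\theta(z)$ is the first positive zero of $u'$. The zeros of $u'$ are simple, so $\Lambda_\theta$ is continuous, and $u'$ changes sign at each zero. Hence the nonconstant monotone solutions in Lemma \ref{lem:red} are given by
\begin{equation}\label{eq:length}
\Lambda_\theta(z)=\ell .
\end{equation}
They increase if $\theta>0$, or if $\theta=0$ and $z<1$, and they decrease otherwise. For $\theta\ge1$, \eqref{eq:length} gives all the solutions.

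Two limits are immediate:
\begin{equation}\label{eq:limits}
\Lambda_\theta(0^+)=\infty\quad(\theta\ge0),\qquad \Lambda_\theta(a^-)=0\quad(\theta>0).
\end{equation}
For the first, the initial data tend to the equilibrium $(0,0)$, while $u(\Lambda_\theta)>1$. For the second, when $z>1$ we have $u''\le f'(z)<0$ on $[0,\Lambda_\theta]$, so $\Lambda_\theta(z)\le\theta v(z)/|f'(z)|$.

\begin{proposition}\label{prop:length}\leavevmode
\begin{enumerate}
\item $T$ is a decreasing bijection from $(0,f(1))$ onto $(\ell_1^*,\infty)$.
\item For $-1<\theta<0$, $\Lambda_\theta$ is an increasing bijection from $(0,a)$ onto $(\ell_2^*,\infty)$.
\item For $0<\theta\le3$, $\Lambda_\theta$ is strictly decreasing on $(0,a)$.
\item Given $z_0\in(1,a)$, we have $\Lambda_\theta(1)<\Lambda_\theta(z_0)$ for all sufficiently large $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:class}]
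Item 5 follows from the first alternative above. For $\theta=0$, the constant solution is $z=1$. Otherwise $\Lambda_0(z)=T(f(z))$, and $f$ maps each of $(0,1)$ and $(1,a)$ bijectively onto $(0,f(1))$. So item 1 follows from part 1 of the proposition. Item 3 follows from part 2.

For $\theta>0$, \eqref{eq:length} is solvable for every $\ell$ by \eqref{eq:limits}, and part 3 gives the uniqueness in items 2, 4 and 6(a). Finally, for large $\theta$, part 4 and \eqref{eq:limits} show that every $\ell\in(\Lambda_\theta(1),\Lambda_\theta(z_0))$ is attained in each of $(0,1)$, $(1,z_0)$ and $(z_0,a)$. This gives 6(b).
\end{proof}

It remains to prove Proposition \ref{prop:length}.

\subsection{The case $\theta=0$: the half-period}

Let $V=f(1)-f$ on $(0,\infty)$. It has a double zero at $1$, with $V''(1)=p-2$. Therefore $N=V/V'^2$ is smooth on $(0,\infty)$, and $N(1)=1/(2(p-2))$.

\begin{lemma}\label{lem:descartes}
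$N''(t)>0$ for $t\ne1$.
\end{lemma}

\begin{proof}
We use Descartes' rule for real exponents: a nonzero linear combination of $n$ real powers of $t$ has at most $n-1$ positive zeros, counted with multiplicity. (Divide by one of the powers, differentiate, and apply Rolle's theorem and induction.) With $q=t^{p-2}$,
\begin{align*}
D:=V'^4N''&=V\,(6V''^2-2V'V''')-3V'^2V''\\
&=\Big(f(1)-\frac{t^2}2+\frac{t^2q}p\Big)\Big(6\big((p-1)q-1\big)^2-2(p-1)(p-2)q(q-1)\Big)\\
&\qquad-3t^2(q-1)^2\big((p-1)q-1\big).
\end{align*}
On expanding in $t^2$ and $q$, the coefficient of $t^2q^0$ is $-3+3=0$. So $D$ is a combination of the six powers
\[
1,\quad q,\quad q^2,\quad t^2q,\quad t^2q^2,\quad t^2q^3,
\]
and has at most five positive zeros. The lowest power has coefficient $6f(1)>0$, and the highest has coefficient $(p-1)(p-2)/p>0$. Thus $D$ is positive near $0$ and near $\infty$, so its number of zeros is even, hence at most four. The factor $V'^4$ already accounts for four zeros at $t=1$. There are no others, and $D>0$ for $t\neq1$.
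\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:length}, part 1]
This step is Chicone's argument \cite{Chicone}. Let $U$ be the inverse of the increasing diffeomorphism $t\mapsto\sign(t-1)\sqrt{V(t)}$. From $V(U(s))=s^2$ we get $U'^2=4N(U)$, and then $U''=2N'(U)$. By Lemma \ref{lem:descartes}, $U'$ is strictly convex.

Put $E=f(1)-C$, so that $u'^2=2(E-V(u))$. The substitution $u=U(\sqrt E\sin\omega)$ gives
\[
T(C)=\frac1{\sqrt2}\int_0^{\pi/2}\Big[U'(\sqrt E\sin\omega)+U'(-\sqrt E\sin\omega)\Big]d\omega .
\]
By strict convexity, the bracket is strictly increasing in $E$. As $E\to0$, we get $T\to\pi U'(0)/\sqrt2=\pi\sqrt{2N(1)}=\ell_1^*$. Finally, $T(0^+)=\Lambda_0(0^+)=\infty$ by \eqref{eq:limits}.
\end{proof}

\subsection{The case $0<|\theta|<1$}

\begin{lemma}\label{lem:angle}
The function $v'$ is strictly decreasing on $[0,a)$, with $v'(0)=1$ and $v'(1)=0$. Along a positive solution of $u''=f'(u)$ with $C>0$, the function $\tau=\artanh(u'/v(u))$ satisfies
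\begin{equation}\label{eq:angle}
v(u)=\sqrt{2C}\cosh\tau,\qquad \tau'=v'(u).
\end{equation}
\end{lemma}

\begin{proof}
The two values are read from $v(t)=t\sqrt{1-2t^{p-2}/p}$. On $(0,a)$ we have $t^{p-2}<p/2<p-1$, so
\[
v^3v''=2ff''-f'^2=-\frac{p-2}{p}\,t^p\,(p-1-t^{p-2})<0 .
\]
Since $v(u)^2-u'^2=2C>0$, the function $\tau$ is well defined and the first identity holds. Differentiating $u'=v(u)\tanh\tau$ and using $f'=vv'$ gives $vv'=vv'\tanh^2\tau+v\tau'\sech^2\tau$, which is the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:length}, part 2, and part 3 for $\theta<1$]
Let $0<\theta<1$ and $\alpha=\artanh\theta$. We treat $\theta$ and $-\theta$ together.

First consider the arcs that move away from $1$, namely $u_{-\theta,z}$ for $z<1$ and $u_{\theta,z}$ for $z>1$. By \eqref{eq:angle}, along such an arc $|\tau|$ decreases from $\alpha$ to $0$ at speed $|v'(u)|$. Its length is therefore
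\[
\int_0^\alpha\frac{ds}{|v'(t(s,z))|},\qquad\text{where}\quad v(t(s,z))=v(z)\frac{\cosh s}{\cosh\alpha}
\]
and $t(s,z)$ lies on the same side of $1$ as $z$. When $z$ moves towards $1$, so does $t(s,z)$, and $|v'(t(s,z))|$ strictly decreases. Hence $\Lambda_{-\theta}$ is strictly increasing on $(0,1)$, and $\Lambda_\theta$ is strictly decreasing on $(1,a)$. Also $\Lambda_{-\theta}(0^+)=\alpha$, because $t(s,z)\le z$ for $z<1$ and $v'(0)=1$.

For the remaining arcs, note that $u_{-\theta,z}(x)=u_{\theta,z}(-x)$. Thus $-\Lambda_{-\theta}(z)$ and $\Lambda_\theta(z)$ are consecutive zeros of $u_{\theta,z}'$, that is,
\begin{equation}\label{eq:sum}
\Lambda_\theta(z)+\Lambda_{-\theta}(z)=T\big((1-\theta^2)f(z)\big).
\end{equation}
By part 1, the right side decreases on $(0,1)$ and increases on $(1,a)$. Subtracting the lengths already treated, we find that $\Lambda_\theta$ is strictly decreasing on $(0,1)$ and $\Lambda_{-\theta}$ is strictly increasing on $(1,a)$. By continuity, both are strictly monotone on $(0,a)$. Finally, \eqref{eq:sum} and \eqref{eq:limits} give $\Lambda_{-\theta}(a^-)=\infty$.
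\end{proof}

\subsection{The case $\theta\ge1$}\label{sec:outer}

For $\theta=1$ the solution is a translate of $\varphi$. Then $\varphi(\Lambda_1(z))=z$, so $\Lambda_1$ is strictly decreasing. From now on $\theta>1$, $k=\theta^2-1$, and $w>a$ is the root of $f(w)=-kf(z)$.

\begin{lemma}\label{lem:scale}
For $\theta>1$, $\Lambda_\theta$ is strictly decreasing on $(0,1]$. For fixed $z_0\in(1,a)$,
\[
\lim_{\theta\to\infty}\frac{\Lambda_\theta(z_0)}{\Lambda_\theta(1)}=\Big(\frac{f(1)}{f(z_0)}\Big)^{\frac{p-2}{2p}}>1 .
\]
\end{lemma}

\begin{proof}
Put $W=(w/a)^{p-2}>1$. The substitution $u=ws$ and the equation $f(w)=-kf(z)$ give, respectively,
\[
\Lambda_\theta(z)=\int_{z/w}^1\frac{ds}{\sqrt{W(1-s^p)-(1-s^2)}},\qquad
\Big(\frac zw\Big)^2=\frac{W-1}{k\,\big(1-(z/a)^{p-2}\big)} .
\]
As $z$ increases in $(0,1]$, so do $f(z)$, $w$ and $W$, and hence $z/w$. Both the integrand and the interval of integration shrink, which proves the first claim.

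Now fix $z\in(0,a)$ and let $\theta\to\infty$. Then $w^p\sim pkf(z)$ and $z/w\to0$. The radicand lies between $(W-1)(1-s^p)$ and $W(1-s^p)$, so
\[
\Lambda_\theta(z)\sim W^{-1/2}\int_0^1(1-s^p)^{-1/2}\,ds .
\]
Taking the ratio for $z=z_0$ and $z=1$ proves the second claim.
\end{proof}

\begin{lemma}\label{lem:chord}
For $1<\theta\le3$, $\Lambda_\theta$ is strictly decreasing on $(1,a)$.
\end{lemma}

\begin{proof}
Define $g>0$ on $(-\infty,f(1))$ by $g(f(t))=-f'(t)$ for $t>1$. Then
\[
g'(f)=-\frac{f''}{f'}<0,\qquad g''(f)=\frac{f''^2-f'f'''}{f'^3}<0 .
\]
Indeed, for $q=t^{p-2}>1$ the number $-f''=(p-1)q-1$ exceeds both $(p-1)(q-1)$ and $(p-2)q$, whose product is $f'f'''$. So $g$ is decreasing and concave.

Let $m=f(z)$, which is strictly decreasing in $z\in(1,a)$. We must show that $d\Lambda_\theta/dm>0$. Along the arc, $u'$ falls from $\theta\sqrt{2m}$ to $0$ at rate $g(f(u))$, and $f(u)=u'^2/2-km$. Substituting $u'=\theta\sqrt{2m}\,s$, we obtain
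\[
\Lambda_\theta=\theta\sqrt{2m}\int_0^1r(s)\,ds,\qquad r(s)=\frac1{g\big(m(\theta^2s^2-k)\big)} .
\]
The integrand is smooth in $(s,m)$ and even in $s$, and $2m\,\partial_mr=\big(s-\frac{k}{\theta^2s}\big)r'(s)$. Since $\int_0^1(r+sr')\,ds=r(1)$,
\begin{equation}\label{eq:der}
\frac{\sqrt{2m}}{\theta}\,\frac{d\Lambda_\theta}{dm}=r(1)-\frac k{\theta^2}\,I,\qquad
I=\int_0^1\frac{r'(s)}s\,ds=r(1)-r(0)+\int_0^1\frac{r(s)-r(0)}{s^2}\,ds .
\end{equation}
As $g$ is decreasing, $r(1)=r(0)\cosh^2\beta$ for some $\beta>0$. Put $b=\tanh\beta$. As $1/r$ is a concave function of $s^2$, it lies above its chord, that is, $r(s)\le r(0)/(1-b^2s^2)$. The last integral in \eqref{eq:der} is thus at most
\[
r(0)\int_0^1\frac{b^2\,ds}{1-b^2s^2}=r(0)\,\beta\tanh\beta .
\]
Consequently
\[
\frac I{r(1)}\le1+\frac{\beta\tanh\beta-1}{\cosh^2\beta}\le1+4e^{-2\beta}\max(\beta-1,0)\le1+2e^{-3}<\frac98 .
\]
Since $k/\theta^2\le8/9$, the derivative in \eqref{eq:der} is positive.
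\end{proof}

Lemmas \ref{lem:scale} and \ref{lem:chord} give the rest of part 3, and part 4. This completes the proof of Proposition \ref{prop:length}.

\section{Action ground-states on single-knot graphs}\label{sec:ex}

Here $\G$ need not be regular. In the two lemmas we assume that $P+L\ge1$. Let $\delta=(p-1)^{-1/(p-2)}<1$, so that $f'$ is increasing on $[-\delta,\delta]$.

\begin{lemma}\label{lem:finite}
At most $2^{H+1}$ bound-states satisfy $|u|\le\delta$ on $\K$.
\end{lemma}

\begin{proof}
Call a critical point of $S$, possibly zero, \emph{small} if $|u|\le\delta$ on $\K$. If $u$ and $\tilde u$ are small, then
\begin{equation}\label{eq:comp}
u(\mathbf 0)\le\tilde u(\mathbf 0)\quad\Longrightarrow\quad u\le\tilde u\ \text{ on }\K .
\end{equation}
Indeed, $\eta=(u-\tilde u)^+$ vanishes at $\mathbf 0$, so its restriction to $\K$, extended by zero, is a test function. This gives $\int_\K|\eta'|^2+(f'(u)-f'(\tilde u))\eta=0$. Both terms are nonnegative, so $\eta=0$ on $\K$.

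In particular, a small $u$ is determined on $\K$ by $z=u(\mathbf 0)$, and $z=0$ forces $u\equiv0$. Up to sign, we may suppose that $z>0$; then $u\ge0$ on $\K$ by \eqref{eq:comp}. Reflecting $u$ on a loop produces a small solution with the same $z$, so $u$ is symmetric on each loop. Hence $u_\kappa'(\ell_\kappa)=0$ on every compact edge. Since $u_\kappa\not\equiv0$, it follows that $u_\kappa(\ell_\kappa)>0$. Thus $C=f(u_\kappa(\ell_\kappa))>0$ and $u_\kappa>0$.

Integrating $\tau'=v'(u_\kappa)$ from Lemma \ref{lem:angle}, with $\tau(\ell_\kappa)=0$, we find
\[
u_\kappa'(0)=-v(z)\tanh\int_0^{\ell_\kappa}v'(u_\kappa)\,dx .
\]
By \eqref{eq:half}, the Kirchhoff condition at $\mathbf 0$ becomes
\begin{equation}\label{eq:kir}
\sum_\kappa\tanh\int_0^{\ell_\kappa}v'(u_\kappa)\,dx=H^--H^+ .
\end{equation}
Because of \eqref{eq:comp} and the strict monotonicity of $v'$, the left side is strictly smaller for a small solution with a larger value of $z$. So the $H$ signs in \eqref{eq:half} determine $z$, and therefore $u$.
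\end{proof}

For regular graphs, Theorem \ref{thm:class} with $H^+=H$ provides a bound-state. The next lemma is therefore not needed to recover the theorems of \cite{ACT}; it removes their remaining hypothesis.

\begin{lemma}\label{lem:mp}
$\G$ has a bound-state.
\end{lemma}

\begin{proof}
We use the mountain pass theorem \cite{AR}: a $C^1$ functional $J$ on a Hilbert space has a nonzero critical point if it satisfies the Palais--Smale condition, $J(0)=0$, $\inf_{\|u\|=\rho}J>0$ for some $\rho>0$, and $J(e)\le0$ for some $e$ with $\|e\|>\rho$.

Extend $v$ by zero outside $[0,a]$ and put $B(t)=\int_0^tv$, which is bounded and nonnegative. On $H^1(\K)$, let
\[
J(u)=\frac12\|u\|_{H^1(\K)}^2-\frac1p\int_\K(u^+)^p\,dx+H\,B(u(\mathbf 0)).
\]
The geometric conditions hold, with $e$ a large constant. Palais--Smale sequences are bounded, because $pJ(u)-J'(u)u=(\frac p2-1)\|u\|^2+O(1)$. They have convergent subsequences, because $H^1(\K)$ embeds compactly in $C(\K)$.

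Let $u\ne0$ be a critical point and $z=u(\mathbf 0)$. Testing with $\min(u,0)$ gives $u\ge0$. Thus $u''=f'(u)$ on each edge, the Kirchhoff conditions hold away from $\mathbf 0$, and $\sum_\kappa u_\kappa'(0)=Hv(z)$.

Suppose that $z>a$. Then $v(z)=0$, so the Kirchhoff condition holds at every vertex of $\K$. At a minimum point $x_0$ of $u$, along an edge containing it, we then have $u'=0$ and $f'(u)=u''\ge0$. Hence $u(x_0)\le1$ and $C=f(u(x_0))\ge0$ on that edge. The edge contains $\mathbf 0$, so $f(z)\ge0$, a contradiction.

Therefore $z\le a$. Extend $u$ to each half-line by $\varphi(\cdot+y)$, where $y\ge0$ and $\varphi(y)=z$, or by zero if $z=0$. By \eqref{eq:half}, the result is a bound-state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
If $P=L=0$, a half-soliton on each half-line is a bound-state. By \eqref{eq:half}, every bound-state has, up to sign, $y=0$ or $H^+=H^-$. So all bound-states have action $\frac H2S(\varphi)$, and all are ground-states.

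Otherwise, by Lemma \ref{lem:mp}, we can take, as in \cite{ACT}, a sequence of bound-states $u_n$ whose actions tend to the infimum. Every bound-state satisfies $S(u)=(\frac12-\frac1p)\|u\|^2_{H^1(\G)}$. Hence a subsequence converges, weakly in $H^1(\G)$ and locally uniformly, to a critical point $u$ of $S$. If $u$ were zero, Lemma \ref{lem:finite} would confine $u_n$, for large $n$, to a finite set of nonzero functions, which is incompatible with $u_n\rightharpoonup0$. So $u$ is a bound-state, and $S(u)\le\lim S(u_n)$ by weak lower semicontinuity of the norm.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACT} F. Agostinho, S. Correia and H. Tavares. A comprehensive study of bound-states for the nonlinear Schr\"odinger equation on single-knot metric graphs. arXiv:2502.14097, 2025. Statements and numbering refer to the arXiv text.
\bibitem{ACT0} F. Agostinho, S. Correia and H. Tavares. Classification and stability of positive solutions to the NLS equation on the $\mathcal T$-metric graph. \emph{Nonlinearity} 37, 2024. arXiv:2306.13521.
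\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz. Dual variational methods in critical point theory and applications. \emph{J. Funct. Anal.} 14:349--381, 1973.
\bibitem{BDL} R. D. Benguria, M. C. Depassier and M. Loss. Monotonicity of the period of a non linear oscillator. \emph{Nonlinear Anal.} 140:61--68, 2016.
\bibitem{Chicone} C. Chicone. The monotonicity of the period function for planar Hamiltonian vector fields. \emph{J. Differential Equations} 69:310--321, 1987.
\bibitem{DDGS} C. De Coster, S. Dovetta, D. Galant and E. Serra. On the notion of ground state for nonlinear Schr\"odinger equations on metric graphs. \emph{Calc. Var. Partial Differential Equations} 62, 2023.
\bibitem{DGM} J. Dolbeault, M. Garc\'ia-Huidobro and R. Man\'asevich. Monotonicity of the period and positive periodic solutions of a quasilinear equation. arXiv:2301.01992, 2023.
\bibitem{KMPX} A. Kairzhan, R. Marangell, D. E. Pelinovsky and K. L. Xiao. Standing waves on a flower graph. \emph{J. Differential Equations} 271:719--763, 2021.
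\bibitem{MY} Y. Miyamoto and K. Yagasaki. Monotonicity of the first eigenvalue and the global bifurcation diagram for the branch of interior peak solutions. \emph{J. Differential Equations} 254:342--367, 2013.
\bibitem{Y} K. Yagasaki. Monotonicity of the period function for $u''-u+u^p=0$ with $p\in\R$ and $p>1$. \emph{J. Differential Equations} 255:1988--2001, 2013.
\end{thebibliography}

\end{document}
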